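# On the Completeness of the Geometric Classification of Rank 2 5d SCFTs

Claude

*Autonomous unpublished manuscript*

**Abstract.** We classify the Gorenstein canonical threefold singularities with exactly two crepant divisors over the singular point. These are the M-theory backgrounds of rank 2 5d SCFTs. We make no assumption on the singularities of the two surfaces or on the way they meet, and we do not assume that a smooth crepant resolution exists. There are exactly 62 possible Coulomb branches with their prepotentials, and exactly 64 classes under deformation. This proves that the list proposed by Jefferson, Katz, Kim and Vafa is complete. A main tool, valid in every rank, reduces the deformation of the threefold to that of a single del Pezzo surface stack.

## 1 Introduction

M-theory on a canonical threefold singularity is expected to give a 5d SCFT whose rank is the number of compact crepant divisors [1, 2]. In rank 1 the divisor is a del Pezzo surface, and the theories are the familiar $E_n$ series. Jefferson, Katz, Kim and Vafa [3] proposed the corresponding list in rank 2, which has 64 members. Their derivation assumes that the two surfaces can be made smooth and glued transversally along one rational curve, with all blowups at general points. These reductions were conjectured or argued heuristically.

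Later work supports the list without proving it complete. Bhardwaj [4] obtained rank 2 and rank 3 theories as descendants of Kaluza–Klein theories. Nam [5] constructed the threefolds for some rank 2 gluings. Wang [6] found isolated singularities for all 64 rank 2 theories and for 264 rank 3 theories, and notes that completeness is understood there only within the scope of [4]. The missing step is substantial, because exceptional divisors can be non-normal already in rank 1 [7].

We supply this step. Physical equivalence, defined in Section 3.1, is generated by deformations that preserve the rank, the Coulomb branch and the prepotential.

**Theorem 1.** *Let $Y$ be a Gorenstein canonical threefold singularity with exactly two crepant divisors over the singular point.*

1. *The Coulomb branch of $Y$, with its prepotential, is one of the 62 listed in Section 4.2. All 62 occur.*
2. *$Y$ is physically equivalent to exactly one of 64 models. Each model has a crepant resolution with two smooth compact surfaces, meeting transversally along a smooth connected curve.*

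Thus non-normal surfaces, tangencies, multiple gluing curves and terminal singularities produce no further rank 2 classes. Part of the argument works in all ranks.

**Theorem 2.** *Let $Y$ have rank $r\ge1$. One crepant divisor can be extracted so that its canonical covering stack $\mathcal S$ is a local complete intersection with ample anticanonical bundle. Every deformation of $\mathcal S$ is induced by a deformation of $Y$.*

We take a canonical singularity as the definition of a geometric SCFT, as in [2, 6]. In [3] its existence is conjectured to follow from shrinkability, a question we do not address. Frozen singularities are outside our scope, and we give no list in rank 3.

Several ideas come from earlier work. Wang [6] uses the rays of the Coulomb branch on which one divisor survives, and the diagonal ray, to build equations for known theories. We use the same rays to constrain unknown ones. We rely on Reid's classification of non-normal del Pezzo surfaces [8], and our degree bound for them extends one of Gross [7]. The local-to-global smoothing argument follows [9], and derivations of negative degree are used as in [10]. The smooth pairs at which we arrive are closely related to known log del Pezzo surfaces [11, 12].

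Section 2 defines the Coulomb branch, and Section 3 proves Theorem 2. Section 4 carries out the classification. Appendix A contains two numerical bounds, and Appendix B constructs the smoothings.

## 2 Effective Description of 5d SCFTs

A *geometry* $Y$ is the completion at a point $p$ of a complex threefold with Gorenstein canonical singularities. The singularity need not be isolated. Its *rank* $r$ is the number of crepant divisors $S_1,\dots,S_r$ with center $p$. Their valuations are denoted $v_i$.

Our families also contain complete local singularities that are not known to be algebraic. The minimal model program and the vanishing theorems hold for these as well [13]. Algebraicity is needed only in Proposition 4.

A *crepant model* is a normal projective birational model of $Y$ with trivial canonical class. We use the following standard facts [14, 15].

- **(F1)** Under a morphism of crepant models, a relatively nef $\mathbb Q$-Cartier Weil divisor has no higher direct images. In particular $H^2(\mathcal O_S)=0$, so $\chi(\mathcal O_S)\le1$, for each integral surface $S$ over $p$.
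- **(F2)** A Cartier divisor that is numerically trivial on the fibers of such a morphism descends.
- **(F3)** Sheaves of $\mathbb Q$-Cartier Weil divisors are Cohen–Macaulay. On a terminal model they are invertible.
- **(F4)** A point that is not the center of a crepant divisor is a cDV point, hence a hypersurface singularity. A curve that is not such a center meets the smooth locus.

The *Coulomb branch* is the closed cone spanned by the vectors $(v_1(h),\dots,v_r(h))$, where $h$ runs over the nonzero functions vanishing at $p$. Equivalently, it is the set of $\phi$ for which $-J=-\sum\phi_iS_i$ is movable. By [16] it has finitely many chambers, and on each chamber $-J$ is nef on a fixed crepant model. On that model the prepotential is given by $6\mathcal F=J^3$. The cone together with $\mathcal F$ is the *Coulomb data* of $Y$.

For each $i$ there is also a crepant model $X_i$ whose exceptional locus is $S_i$, with $-S_i$ ample [16].

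## 3 Classification Program

### 3.1 Presentations and physical equivalence

Let $V\to Y$ be a crepant model whose exceptional locus is a reduced divisor $D$ over $p$, with $-D$ ample. The local index-one covers of $D$ define a stack $\mathcal V$ on which $D$ becomes a Cartier divisor $\mathcal D$. Put $\omega=\omega_{\mathcal D}=\mathcal O(\mathcal D)|_{\mathcal D}$. By (F1) and duality,

$$H^i(\omega^{-m})=0\quad(i>0,\ m\ge0),\qquad H^1(\omega^{m})=0\quad(m\in\mathbb Z).\tag{3.1}$$

We call $(\mathcal V,\mathcal D)$ a *presentation* of $Y$ if no exceptional crepant divisor over $\mathcal V$ has its center in $\mathcal D$. By (F4), $\mathcal V$ then has cDV singularities and only finitely many singular points on $\mathcal D$. Hence $\mathcal D$ is a reduced local complete intersection (lci).

**Definition.** Two geometries are *physically equivalent* if they are joined by a chain of flat families of presentations, over connected curves, along which the rank and the Coulomb data are constant. Families are taken formally along $\mathcal D$.

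Flops and Kähler deformations do not change $Y$, so they are built into this definition.

Call $S_i$ *dominant* if every other $S_j$ has coefficient less than 1 in the pullback of $S_i$ from $X_i$.

**Lemma 3.** *A dominant divisor exists, and it gives a presentation.*

*Proof.* The valuations are distinct, so the Coulomb branch lies in no hyperplane $\phi_i=\phi_j$. Taking products of functions and relabeling, we find $h$ with $v_1(h)>v_j(h)$ for all $j>1$. On $X_1$ we have $\operatorname{div}h\ge v_1(h)S_1$. Hence $v_j(S_1)\le v_j(h)/v_1(h)<1$.

Suppose an exceptional crepant divisor over $\mathcal V$ had its center in $\mathcal D$. Log discrepancies are multiplied by ramification indices, so it would be unramified over some $S_j$ with $j>1$. Since $\mathcal D$ is Cartier, this would give $v_j(S_1)\ge1$. ∎

For a dominant divisor we write $\mathcal S$ in place of $\mathcal D$.

### 3.2 Deforming the threefold

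The key condition is

$$\operatorname{Ext}^2(\Omega_{\mathcal D},\omega^{-m})=0\quad\text{for all } m\ge1.\tag{$*$}$$

**Proposition 4.** *Every presentation of an algebraic geometry satisfies $(*)$.*

*Proof.* The group is dual to $H^0(\Omega_{\mathcal D}\otimes\omega^{m+1})$. Consider

$$0\to\omega^m\to\Omega_{\mathcal V}((m+1)\mathcal D)|_{\mathcal D}\to\Omega_{\mathcal D}\otimes\omega^{m+1}\to0 .$$

By (3.1) it suffices to show that the middle term has no sections. That sheaf has projective dimension at most one and is locally free outside a finite set. So a nonzero section is nonzero at a generic point of $\mathcal D$.

Compactify $Y$ to a projective variety with canonical singularities, with an ample bundle $M$, and extend $\mathcal V$ accordingly. For suitable $n$ and $N$, the bundle $(\mathcal O(-\mathcal D)\otimes M^n)^N$ is very ample on the coarse space. Adjoin $N$-th roots of two general sections. The stacky locus has dimension at most one, so these sections have no common zero on it. The resulting cover $\hat V$ is therefore a projective scheme. It has canonical singularities, and $\mathcal D$ pulls back to a Cartier divisor $\hat D$.

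Put $A=\mathcal O(-m\hat D)\otimes M^{n'}$ and $F=\Omega^{[1]}_{\hat V}\otimes A^{-1}$. For $n'\gg0$ the bundle $A$ is ample and $H^0(\hat V\setminus\hat D,F)=0$. Hence there are injections

$$H^0\big(F(\hat D)|_{\hat D}\big)\hookrightarrow H^1_{\hat D}(F)\hookrightarrow H^1(\hat V,F).$$

On a projective klt threefold, $H^1(\Omega^{[1]}\otimes A^{-1})=0$ for every ample line bundle $A$ [17, §4]. So the first group vanishes. Since $M$ is trivial near $\hat D$, a nonzero section on $\mathcal D$ would pull back to a nonzero element of that group. ∎

**Proposition 5.** *Let $\mathcal D_B\to B$ be a flat proper family over a smooth affine curve. Suppose that at finitely many points $b_j$ the fiber comes from a given presentation satisfying $(*)$. After removing finitely many other points of $B$, the family extends to a family of presentations with the given fibers.*

*Proof.* Let $P\to\mathcal D$ be the $\mathbb C^*$-torsor of $\omega$. On the torsor of $\mathcal O(\mathcal D)$, the equation $t$ of $\mathcal D$ is a function. A formal neighborhood of $\mathcal D$ is thus the same as an equivariant deformation of $P$ over $\mathbb C[[t]]$.

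Let $E^i_m$ be the part of $\operatorname{Ext}^i(\Omega_P,\mathcal O_P)$ of the weight corresponding to $t^m$. The obstruction to passing from order $m-1$ to order $m$ lies in $E^2_m$, and the extensions form a torsor under $E^1_m$. The sequence $0\to\Omega_{\mathcal D}\to\Omega_P\to\mathcal O\to0$ places $E^2_m$ between $H^2(\omega^{-m})$ and the group in $(*)$. So $E^2_m$ vanishes at each $b_j$.

Shrink $B$ so that $E^2_m=0$ and (3.1) hold on all fibers. This is possible by Serre vanishing for large $m$ and by semicontinuity for the remaining $m$. Then there is no obstruction over $B$, and $E^1_m$ commutes with base change. Since $B$ is affine, at each order we can choose an extension with the prescribed values at the $b_j$.

By (3.1), the ring of formal functions is flat over $B$, with associated graded ring $\bigoplus H^0(\omega^{-m})$. Its fibers define $Y_b$, and the Proj of its Rees algebra defines $V_b$. The canonical bundle of $\mathcal V_b$ is trivial on $\mathcal D_b$ by adjunction, hence trivial by (3.1). Being cDV with finitely many singular points on $\mathcal D_b$ is an open condition. After shrinking $B$ once more, each $Y_b$ is Gorenstein canonical and is presented by $(\mathcal V_b,\mathcal D_b)$. ∎

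Lemma 3 and Propositions 4 and 5 prove Theorem 2. The rank can change in such a family, so we check it each time we use one.

## 4 Classifications

In rank 2 we find 34 Coulomb branches with two dominant divisors and 28 with one. Two of the latter carry two classes each, distinguished by a discrete $\theta$ angle.

### 4.1 Rank 1 classification

By (F2) and (F3), the divisor $S_1$ is Cartier on $X_1$. It is smoothable by Lemma A.2. Proposition 5 then joins $Y$ to the anticanonical cone over a smooth del Pezzo surface, which recovers the known answer.

### 4.2 Rank 2 classification

Let $Z=S_1$ be dominant and put $a=\phi_2/\phi_1$. The Coulomb branch is an interval $\lambda\le a\le1/\mu$. Here $\lambda=v_2(S_1)$ is computed on $X_1$ and $\mu=v_1(S_2)$ on $X_2$. We have $\lambda<1$ and $\lambda\mu<1$.

In an open chamber, let $W$ be the model on which $-J$ is ample. Both divisors appear on $W$, since otherwise $W$ would be $X_1$ or $X_2$. They are Cartier by (F2) and (F3). On the integral lci surface $Z\subset W$ put

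$$K=Z|_Z,\qquad C=S_2|_Z,\qquad k=K^2,\qquad c=C^2,\qquad 2g-2=K\cdot C+C^2 .$$

The *first* and *last* chambers are those adjacent to $a=\lambda$ and $a=1/\mu$. In the first chamber put $L=-(K+\lambda C)$. It is the pullback of $\omega^{-1}$ from the coarse surface $T$ of $\mathcal S$.

#### The ends of the Coulomb branch

At each end one divisor $S$ is contracted. Let $\Gamma$ be the restriction of the other divisor to $S$, and let $\nu$ be $\lambda$ or $\mu$ accordingly. Then $\Gamma+\nu K_S$ is trivial on the contracted curves. If $S$ goes to a curve, the general fiber $f$ has $K_S\cdot f=-2$, so $2\nu=\Gamma\cdot f$ is an integer.

**Lemma 6.** *If $S$ goes to a point, then $\nu\in\mathbb Z$, or $S=\mathbb P^2$ and $3\nu\in\mathbb Z$, or $S$ is a quadric and $2\nu\in\mathbb Z$.*

*Proof.* Let $H$ generate the numerical classes spanned by $K_S$ and $\Gamma$, with $-K_S\equiv iH$ and $i>0$. Suppose $i\ge2$. On the minimal resolution $\tilde S$ of the normalization, $K_S$ pulls back to $K_{\tilde S}+\Delta$ with $\Delta\ge0$. The divisor $K_{\tilde S}+H$ has no sections. Vanishing and Riemann–Roch then give

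$$(i-1)H^2+\Delta\cdot H=2\chi(\mathcal O_{\tilde S})\le2 .$$

Riemann–Roch on $S$ shows that $(i-1)H^2$ is even. So $(i,H^2)$ is $(3,1)$ or $(2,2)$, and $\Delta\cdot H=0$. Thus $S$ is normal, and it is a plane or a quadric [18]. ∎

Since $\lambda<1$, the first end has one of four types. In Table 1, $e=K\cdot C$ is the self-intersection of the gluing curve on $S_2$.

| type | $S_2$ and the gluing curve | $\lambda$ | $e$ | $c$ |
|---|---|---|---|---|
| $\mathsf P_1$ | $\mathbb P^2$, a line | $1/3$ | $1$ | $-3$ |
| $\mathsf P_2$ | $\mathbb P^2$, a conic | $2/3$ | $4$ | $-6$ |
| $\mathsf Q$ | a quadric, a plane section | $1/2$ | $2$ | $-4$ |
| $\mathsf R$ | ruled over a curve $\Sigma\subset X_1$, a section plus fibers | $1/2$ | $2g-2-c$ | $\ge4g-3$ |

**Table 1.** The possible first ends. The curves may be singular.

In type $\mathsf R$, one component of $C$ has multiplicity one and maps birationally onto $\Sigma$. The other components are contracted. The bound on $c$ expresses $L\cdot C>0$. The stacky locus of $\mathcal S$ is $\Sigma$, with stabilizer $\mathbb Z_2$.

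In the other three types $g=0$, and $\mathcal S$ has a single stacky point. Filter the index-one cover there by the order along $S_2$. By (F1) the associated graded ring is $\bigoplus_j H^0(S_2,\mathcal O(j))$, and the initial form of the equation of $\mathcal S$ defines $C$.

So in types $\mathsf P_1$ and $\mathsf P_2$ the chart of $\mathcal V$ is smooth, with $\mathbb Z_3$ acting by scalars. In type $\mathsf Q$ it is a hypersurface whose tangent cone is an irreducible quadric, with $\mathbb Z_2$ acting by $-1$. The chart of $\mathcal S$ is smooth in type $\mathsf P_1$, and is a double point in $\mathbb C^3$ in types $\mathsf P_2$ and $\mathsf Q$.

**Lemma 7.** *In the first chamber, for all $m\ge0$ and $i>0$,*

$$H^0(Z,-mK-\lceil m\lambda\rceil C)=H^0(\mathcal S,\omega^{-m}),\qquad H^i(Z,-mK-\lceil m\lambda\rceil C)=0 .\tag{4.1}$$

*In particular $\chi(\mathcal O_Z)=1$. In type $\mathsf R$ we have $g=1-\chi(\mathcal O_{S_2})=p_a(\Sigma)\ge0$.*

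*Proof.* Let $\pi:W\to X_1$ be the contraction. We claim that $\mathcal L=\mathcal O(-nZ-jS_2)$ satisfies $R\pi_*\mathcal L=\mathcal O(-nS_1)$ whenever $\lfloor n\lambda\rfloor\le j\le\lceil n\lambda\rceil$. For $j=\lceil n\lambda\rceil$ this is (F1), so take $j=\lfloor n\lambda\rfloor<n\lambda$.

If $S_2$ goes to a point, then $\mathcal L|_{S_2}$ is $\mathcal O(-1)$ or $\mathcal O(-2)$ on the plane, or $\mathcal O(-1)$ on the quadric. It is acyclic, and the claim follows.

In type $\mathsf R$, the bundle $\mathcal L$ has degree $-1$ on the general fiber, so $R^1\pi_*\mathcal L$ has finite support. The first cohomology of $\mathcal L$ with supports in the fiber over $x$ is dual to $R^2\pi_*\mathcal L^{-1}=0$. Hence the stalk of $R^1\pi_*\mathcal L$ at $x$ injects into $H^2_x(\mathcal O(-nS_1))$, which vanishes by (F3).

Apply the claim with $j=\lceil m\lambda\rceil$ and $n=m,m+1$. Together with (F1) on $X_1$, this gives (4.1). The case $n=1$ shows that $\mathcal O_{S_2}(-Z)$ has no direct images, so $\chi(\mathcal O_C)=\chi(\mathcal O_{S_2})$. Finally, in type $\mathsf R$, (F1) for $-S_2$ gives $R\pi_*\mathcal O_{S_2}=\mathcal O_\Sigma$. ∎

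#### The walls

**Lemma 8.** *We have $\chi(\mathcal O_Z)=1$ in every chamber. Each interior wall lies at $a=1/n$ for some integer $n$, and its flopping curves satisfy $K\cdot\gamma=-1$ and $C\cdot\gamma=n$. Crossing it towards larger $a$ adds*

$$N\cdot\Big(1,\ n^2,\ \tfrac{n(n-1)}2\Big)$$

*to $(k,c,g)$, for some positive integer $N$.*

*Proof.* Assume inductively that $\chi(\mathcal O_Z)=1$ before the wall. Let $\pi^\pm:W^\pm\to W^0$ be the two small contractions, with $W^-$ on the side of smaller $a$. The curves $\gamma$ contracted in $W^-$ are smooth and rational. For each of them, $(Z\cdot\gamma,S_2\cdot\gamma)=s_\gamma(-m,n)$, where $a=m/n$ is in lowest terms and $s_\gamma\ge1$.

For an effective $D=uZ+vS_2$ put $\ell=mu-nv$. The jump of $\chi(\mathcal O_D)$ across the wall is

$$\delta=\operatorname{length}R^1\pi^+_*\mathcal O(-D)-\operatorname{length}R^1\pi^-_*\mathcal O(-D).$$

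By (F2) it depends only on $\ell$. By Riemann–Roch, $\chi(\mathcal O_D)$ is $D^3/6$ plus a linear term. So $\delta(\ell)$ is an odd cubic polynomial.

For $\ell>0$, oddness and (F1) give

$$\delta(\ell)=-\delta(-\ell)=\operatorname{length}R^1\pi^-_*\mathcal M,$$

where $\mathcal M$ is a line bundle of degree $-s_\gamma\ell$ on each $\gamma$. This length is positive as soon as some $s_\gamma\ell\ge2$.

Now $\delta(m)$ is the jump of $\chi(\mathcal O_Z)$, which is at most zero by (F1). Hence $m=s_\gamma=1$ and $\delta(1)=0$. It follows that $\delta=N(\ell^3-\ell)/6$ with $N=\delta(2)>0$. Thus $D^3$ jumps by $N\ell^3$, which gives the formula. ∎

Since $\lambda\ge1/3$, the only possible walls are $a=1$ and, in type $\mathsf P_1$, $a=1/2$.

#### Two dominant divisors

Suppose $\mu<1$. Then $S_2$ is also dominant, and the second end is also in Table 1. Applying Lemmas 7 and 8 from both ends shows that $g=0$ in the first and last chambers. So there is no wall at $a=1/2$.

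Write $\mathsf R_e$ for an end of type $\mathsf R$ with $g=0$ and self-intersection $e$. The bound $c\ge-3$ says that $e\le1$. If the two ends have self-intersections $e_1$ and $e_2$, then $c$ goes from $-2-e_1$ to $e_2$. Hence

$$N=e_1+e_2+2\ge0,$$

where $N=0$ means that there is no wall. The Coulomb data are determined by the unordered pair of ends, and the possible pairs are as follows.

- $\{\mathsf R_{e_1},\mathsf R_{e_2}\}$ with $e_1,e_2\le1$ and $e_1+e_2\ge-2$: 9 pairs.
- $\{\mathsf P_1,\mathsf R_e\}$, $\{\mathsf Q,\mathsf R_e\}$ and $\{\mathsf P_2,\mathsf R_e\}$, with $e\le 1$ and $e\ge-3,-4,-6$ respectively: $5+6+8$ pairs.
- Any two of $\mathsf P_1,\mathsf P_2,\mathsf Q$, possibly equal: 6 pairs.

The total is 34. In the notation of [3], the pairs containing $\mathsf P_1$ are $\mathrm{Bl}_j\mathbb F_3\cup\mathbb P^2$ for $j\le6$ and $\mathrm{dP}_2\cup\mathrm{dP}_2$. The pair $\{\mathsf P_2,\mathsf R_{-6}\}$ is $\mathbb F_6\cup\mathbb P^2$. The other 25 are $SU(3)$ gauge theories.

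#### One dominant divisor

Suppose $\mu\ge1$. For the moment let $(k,c,g)$ refer to the last chamber. The first end allows three situations:

1. Type $\mathsf R$. There is no wall, $\mu<2$, $g\ge0$ and $c\ge4g-3$.
2. Type $\mathsf P_1$ with a wall at $a=1/2$. Then $\mu<2$, $g=N\ge1$ and $c=4g-3$.
3. Type $\mathsf P_1$, $\mathsf Q$ or $\mathsf P_2$ with no wall. Then $g=0$, and $c=-3,-4,-6$ respectively.

*Suppose $Z$ goes to a point.* Then $c=\mu^2k>0$, which excludes situation 3. Lemmas 6 and A.2 leave $(k,k,1)$ with $1\le k\le9$, a plane quartic, a plane quintic, and a cubic section of a quadric.

*Suppose $Z$ goes to a curve.* By Lemma A.3 it is a conic bundle over $\mathbb P^1$ with $k\le8$. Since $-J$ is ample on $X_2$, we have $C\equiv-\mu(K+\kappa f)$ with $\kappa>0$. Therefore

$$c=\mu^2(k-4\kappa),\qquad K\cdot C=-\mu(k-2\kappa).$$

The integer $2\mu$ lies between 2 and 5.

- If $\mu=1$, then $g=1-\kappa$. So $\kappa=1$, $g=0$ and $c=k-4\le4$.
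- If $\mu=3/2$, then $K$ has even degree on every fiber component. So $Z$ is a $\mathbb P^1$-bundle and $k=8$. This gives $g=4-3\kappa\in\{0,1,2,3\}$ and $c=6+3g$.
- If $\mu=2$ or $5/2$, we are in situation 3 with $c=-3$ and $K\cdot C=1$. The equation $(K+C/\mu)^2=0$ gives $k=-1/4$ or $k=-8/25$, which is impossible.

Among these solutions, only $(1,1,1)$ fits situation 2. Returning to first-chamber values, we obtain Table 2.

| row | first end | $\mu$ | $(k,c,g)$ | smooth pair $(Z,C)$ | no. | name in [3] |
|---|---|---|---|---|---|---|
| (a) | $\mathsf R$ | $1$ | $(k,k,1)$, $1\le k\le9$ | del Pezzo, $C\sim-K$ | 9 | $Sp(2)+\mathbf{AS}+(8-k)\mathbf F$; $SU(3)_6$ if $k=9$ |
| (b) | $\mathsf R$ | $\frac43,\frac53,\frac32$ | $(9,16,3)$, $(9,25,6)$, $(8,18,4)$ | plane quartic; plane quintic; $(3,3)$ curve on $\mathbb F_0$ | 3 | $Sp(2)_0+2\mathbf{AS}$; $G_2+5\mathbf F$; $G_2+4\mathbf F$ |
| (c) | $\mathsf R$ | $\frac32$ | $(8,6+3g,g)$, $0\le g\le3$ | $\mathbb F_0$ or $\mathbb F_1$, a trisection | 4 | $G_2+g\mathbf F$ |
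| (d) | $\mathsf R$ | $1$ | $(c+4,c,0)$, $-3\le c\le4$ | conic bundle, rational bisection | 8 | $Sp(2)+(4-c)\mathbf F$ |
| (d) | $\mathsf P_1,\mathsf Q,\mathsf P_2$ | $1$ | $(c+4,c,0)$, $c=-3,-4,-6$ | the same | 3 | $\mathrm{Bl}_7\mathbb F_3\cup\mathbb P^2$; $Sp(2)+8\mathbf F$; $Sp(2)+9\mathbf F$ |
| (e) | $\mathsf P_1$ | $1$ | $(0,-3,0)$ | $\mathrm{dP}_8$ blown up at the singular point of an anticanonical curve | 1 | $\mathrm{Bl}_8\mathbb F_3\cup\mathbb P^2$ |

**Table 2.** The 28 Coulomb branches with one dominant divisor. The names play no role in the proofs.

Each entry determines the prepotential, because $S_2^3$ is fixed by the vanishing of the volume of $S_2$ at $a=\lambda$. The $34+28=62$ sets of Coulomb data are distinct. An entry of Table 2 is singled out among all 62 by its first end and $(k,c,g)$. Indeed, the entries with $\mu<1$ are exactly those with $g=0$ and $(K+C)^2>0$.

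Gluing curves of positive genus occur in rows (a)–(c). The representatives in [3] are obtained by letting $C$ acquire $g$ nodes and blowing these up.

#### Standard geometries

A *standard pair* for $\mu\ge1$ is a pair with $Z$ and $C$ smooth, as in Table 2. These pairs are described as follows.

- In row (c), irreducibility of $C$ forces $Z=\mathbb F_0$ or $\mathbb F_1$, according as $g$ is even or odd.
- In row (d), contract one component of each singular fiber. This gives $\mathbb F_n$ with $C\sim-K-f$, so $n\le1$. Choosing the other component of one fiber changes $n$. Thus $Z$ is $\mathbb F_1$ blown up at $4-c$ points of a conic, or else $c=4$ and $Z=\mathbb F_0$.
- In row (e), the wall contracts a single $(-1)$-curve. The result is a sextic $y^2=x^3+f_4x+f_6$ with a marked singular anticanonical curve, and these form an irreducible family.

So each entry has one irreducible family of standard pairs, with two exceptions. Row (a) with $k=8$ and row (d) with $c=4$ each have two, given by $Z=\mathbb F_0$ and $Z=\mathbb F_1$.

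For $\mu<1$, fix an order of the two ends. To a second end $\mathsf P_1$, $\mathsf P_2$ or $\mathsf Q$ associate the smooth version of the surface and curve in Table 1. To $\mathsf R_e$ associate $\mathbb F_{|e|}$ with a section of self-intersection $e$. A standard pair is the blowup of this pair at $N$ distinct points of the curve. These again form an irreducible family.

On every standard pair, $L$ is nef and big. It has degree zero on no curve other than $C$, and on $C$ exactly in types $\mathsf P_1,\mathsf P_2,\mathsf Q$. In rows (a)–(c) it is ample, and in row (e) it equals $\frac12(-2K-C)+\frac16C$. In the remaining cases the assertion follows from

$$L=-(K+C)+(1-\lambda)C,\qquad L\cdot C=2+(1-\lambda)c .$$

We therefore obtain a log del Pezzo pair. It is $(Z,\frac12C)$ in type $\mathsf R$, and the contraction of $C$ otherwise. Its canonical covering stack is smooth, apart from an $A_1$ singularity at the stacky point in types $\mathsf P_2$ and $\mathsf Q$. We call any stack with these local properties *standard*.

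A geometry presented by a standard stack is *standard*, provided that $\mathcal V$ is smooth in type $\mathsf P_2$. Blowing up the stacky locus shows that it has rank 2, with a smooth first-chamber pair $(Z,C)$. So it belongs to the entry of that pair. In the case $\mu<1$, the second end is read from $(Z,C)$ as in Appendix B.3.

Standard geometries exist for every standard pair. In types $\mathsf P_1,\mathsf Q,\mathsf R$, take the total space of $\omega$. In type $\mathsf P_2$, Lemma B.2 and (B.1) give $H^2(\Theta_{\mathcal S}\otimes\omega^{-m})=0$ for $m\ge1$. So the local first-order model $xy-z^2=t$ extends globally and to all orders. The resulting singularity is isolated, hence algebraic [19].

The stacks of standard pairs satisfy $(*)$, by Lemma B.2. Proposition 5 therefore joins any two standard geometries whose pairs lie in one irreducible family. Here we restrict to the open set of the base where $\mathcal V$ is smooth in type $\mathsf P_2$.

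#### Proof of Theorem 1

Part 1 is now proved. Appendix B shows that every rank 2 geometry is equivalent to a standard geometry built from a standard pair. When $\mu<1$, this holds for either order of the ends. Hence there are at most $62+2$ classes. Each contains one of the models just constructed, and resolving its quotient singularities gives the resolution described in Theorem 1.

Different entries are inequivalent by definition. It remains to separate $\mathbb F_0$ from $\mathbb F_1$ in the two exceptional entries.

In both entries $\mu=1$, so the only presentation is the one given by $Z$. By Lemmas A.2 and A.3, $Z$ is a Du Val del Pezzo surface of degree 8 or a $\mathbb P^1$-bundle. Curves through a general point have $L$-degree at least 1. Lemma B.2 then gives $H^2(\Theta_{\mathcal S})=0$, so the versal deformation space of $\mathcal S$ is smooth.

The standard locus in this space is open and nonempty, hence connected. So $\mathcal S$ smooths to exactly one of $\mathbb F_0$ and $\mathbb F_1$. By openness of versality, this choice is locally constant in families. The two classes are therefore distinct. ∎

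## A Numerical bounds

Let $S$ be an integral Cartier divisor on a crepant model $W$. Assume that $W$ has hypersurface singularities and only finitely many singular points on $S$. Put $k=K_S^2$.

**Lemma A.1.** *If $S$ is singular along $\Gamma\cong\mathbb P^1$, then the conormal sheaf of $\Gamma$ in $S$, modulo torsion, has degree at most 2.*

*Proof.* Modulo torsion, this sheaf equals the rank two conormal sheaf $\mathcal N$ of $\Gamma$ in $W$. As in [20, §2], the natural map $\det\mathcal N\otimes\Omega_\Gamma\to\omega_W|_\Gamma=\mathcal O_\Gamma$ is generically an isomorphism. ∎

**Lemma A.2.** *If $-K_S$ is ample, then $k\le9$ and $S$ is smoothable. If $k\ge8$, then $S$ has only Du Val singularities.*

*Proof.* For $k\le4$, the surface is a weighted complete intersection [8, 18], hence smoothable. For $k\ge5$ it is anticanonically embedded in $\mathbb P^k$. It is not a cone, because its embedding dimension is at most 4. If it is normal, it has Du Val singularities and $k\le9$ [18], and it is smoothable [9].

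Otherwise we use [8, Theorems 1.1 and 1.5]. The normalization $\sigma:\tilde S\to S$ is a smooth scroll $\mathbb F_n$, and $S$ is its projection from a point in the plane of a reduced conic $B$. Either $B$ is the negative section and $k=n+4$, or $B$ is that section plus a fiber and $k=n+2$. The conic is the conductor, and it maps two-to-one onto a line $\Gamma$.

In both cases $B^2=4-k$. The conormal sheaf of $\Gamma$ modulo torsion is $\sigma_*\mathcal O_B(-B)$, which has degree $k-5$. Lemma A.1 gives $k\le7$.

The center of projection has two parameters, the fiber has one, and $\dim\operatorname{Aut}\mathbb F_n=n+5$. So these surfaces form families in $\mathbb P^k$ of dimension at most $k^2+k+1$. On the other hand, $S$ is lci and its normal bundle has $h^2=0$. Every component of the Hilbert scheme through $S$ therefore has dimension at least $\chi(N_S)=k^2+10$. A general deformation of $S$ is thus normal, and the normal case applies. ∎

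**Lemma A.3.** *Suppose $H^1(\mathcal O_S)=0$, and $S$ is contracted to a curve by a morphism of crepant models for which $-S$ is ample. Then $S$ is a conic bundle in a $\mathbb P^2$-bundle over $\mathbb P^1$. We have $k\le8$, with equality only for a $\mathbb P^1$-bundle. The general member of the linear system of $S$ is normal.*

*Proof.* The base of the Stein factorization $\pi$ has arithmetic genus zero, so it is $\mathbb P^1$. Also $R^1\pi_*\mathcal O_S=0$ by (F1). The fibers are Gorenstein curves of genus zero with ample anticanonical bundle, hence conics. So $S\subset\mathbb P(\mathcal E)$, where

$$\mathcal E=\pi_*\mathcal O(-K_S)=\bigoplus\mathcal O(d_i),\qquad d_1\ge d_2\ge d_3 .$$

Put $d=\sum d_i$, and let $H$ and $F$ be the tautological and fiber classes. Adjunction gives $S\sim2H+(2-d)F$ and $k=d+2$. The discriminant has degree $8-k$. If it is nonzero, the bound and the equality case follow.

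Otherwise $S$ is singular along a section $\Gamma$. Put $h=H\cdot\Gamma$. The equation of $S$ is then a binary quadratic form whose discriminant has degree $4-2h$. Since $S$ is integral, this discriminant is not constant, so $h\le1$. The conormal bundle of $\Gamma$ has degree $d-3h$. Lemma A.1 gives

$$k\le4+3h\le7.\tag{A.1}$$

For the last claim, the coefficient of $x_ix_j$ has degree $d_i+d_j+2-d$. Irreducibility forces this degree to be non-negative for $x_2^2$. So the base locus lies in the section $x_1=x_2=0$, which has $h=d_3$.

If every member were singular along this section, the coefficient of $x_1x_3$ would have negative degree. That means $d_2\ge3$, so $k\ge8+h$. This contradicts (A.1) and $h\le1$. By Bertini's theorem the general member has isolated singularities, so it is normal. ∎

## B Smoothing the building blocks

### B.1 Two ways to deform $\mathcal S$

**Lemma B.1.** *A flat deformation $(Z_b,C_b)$ of the first-chamber pair induces a deformation $\mathcal S_b$ of $\mathcal S$ with the same type of stacky locus. It is normal if $Z_b$ is normal, and standard if $Z_b$ and $C_b$ are smooth.*

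*Proof.* By (4.1), the rings $\bigoplus_mH^0(Z_b,-mK-\lceil m\lambda\rceil C_b)$ form a flat deformation of the anticanonical ring of $\mathcal S$. Take their stacky Proj. Elements of degree $m$ with $m\lambda\notin\mathbb Z$ vanish on the image of $C_b$, so the stacky locus survives. The other claims follow from the description of the ring. ∎

Write $\Theta_{\mathcal S}$ for the tangent sheaf.

**Lemma B.2.** *Let $\mathcal S$ be normal, with stacky locus of one of the four types.*

1. *If $H^2(\Theta_{\mathcal S}\otimes\omega^{-m})\neq0$ for some $m\ge0$, then $T$ is covered by curves of $L$-degree at most $1/(m+2)$. For $m=0$ in type $\mathsf R$, the general such curve meets $\Sigma$ in at most one point.*
2. *If $H^2(\Theta_{\mathcal S})=0$, then $\mathcal S$ deforms to a standard stack of the same type.*

*Proof.* (1) Duality and $\Omega^{[1]}\cong\Theta\otimes\omega$ give a nonzero section of $\Theta\otimes\omega^{m+2}$. By (3.1) it lifts to a derivation of degree $-(m+2)$ of the anticanonical ring. This derivation is locally nilpotent, so it defines an action of the additive group on the cone.

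A form of degree $n$ restricts on an orbit to a polynomial of degree at most $n/(m+2)$. The images of the orbits in $T$ are the required curves. For $m=0$ the action commutes with $\mathbb Z_2$, so a general orbit avoids the fixed locus. Only its point at infinity can map to $\Sigma$.

(2) The singularities are isolated, so the hypothesis allows any choice of local equivariant deformations to be globalized, as in [9, Proposition 3.1]. At a non-stacky point we smooth the complete intersection. At the stacky point in types $\mathsf P_2$ and $\mathsf Q$ we add a general quadratic form to the equation.

At a point of $\Sigma$, choose even and odd coordinates and equations. At a general point of $\Sigma$ the surface is smooth and $\mathbb Z_2$ acts as a reflection. So in each parity there is one more coordinate than there are equations. Add general constants to the even equations and general odd linear forms to the odd ones.

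The result is smooth off the fixed locus by Bertini's theorem. Along the fixed curve, the even block of the Jacobian has full rank by generic smoothness. The odd block has full rank because degenerate $n\times(n+1)$ matrices have codimension two. ∎

For normal $\mathcal S$, the group in $(*)$ is $H^2(\Theta_{\mathcal S}\otimes\omega^{-m})$. So $(*)$ holds if every curve $\gamma$ through a general point has $L\cdot\gamma>1/3$. This is automatic for $\lambda=1/2$, where $2L$ is Cartier. Moreover,

$$L\cdot\gamma\ge\tfrac23\quad\text{if }\mu<1,\ \text{in row (e), and in row (d) with } Z \text{ normal}.\tag{B.1}$$

For $\mu<1$ and in row (d), write $L=-(K+C)+(1-\lambda)C$. The first term is nef and Cartier. It has positive degree on $\gamma$ unless $\gamma$ is a smooth fiber in row (d), where $L\cdot\gamma=2(1-\lambda)$. In row (e), $3L=(-2K-C)+(-K)$, and both terms have positive integer degree on $\gamma$.

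Finally, a deformation of $\mathcal S$ to a standard stack of the same type preserves $(k,c,g)$. Indeed $L^2$ is constant, which suffices in the three point types. In type $\mathsf R$, the curve $\Sigma$ is locally the complete intersection of the even equations. It is therefore reduced and flat over the base, so its genus $g$ and its $L$-degree are constant as well.

### B.2 One dominant divisor

We show that $\mathcal S$ deforms to a standard stack in each row of Table 2. Propositions 4 and 5 then deform $Y$ to standard geometries. These have the same first end and the same $(k,c,g)$, hence the same Coulomb data.

*Rows (a) and (b).* Smooth $Z$ by Lemma A.2. The curve $C\sim-\mu K$ extends because $H^1(\mathcal O_Z(C))=0$, and the general member of its system is smooth. Apply Lemma B.1.

*Row (c).* Here $Z=\mathbb F_n$. If $n\le1$, then $C$ moves in a base-point-free system, and Lemma B.1 applies.

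If $n\ge2$, the negative section $E$ has $C\cdot E<0$, so $E\subset C$. Curves contracted at $a=\lambda$ have positive $K$-degree, so only $E$ can be contracted. Only one component of $C$ is not contracted, and $C^2>0$. Hence $E$ is contracted and the other component is horizontal.

So $T$ is a cone whose only curves of $L$-degree $1/2$ are the rulings. A general ruling meets $\Sigma$ at the vertex and at another point. Lemma B.2 applies.

*Row (d).* We have $C\sim-K-f$, so $C$ is cut out by a linear form on $\mathbb P(\mathcal E)$. Keep this form and replace $Z$ by a general member of its linear system. By Lemmas A.3 and B.1, the new stack is normal. By (B.1) and Lemma B.2, it deforms to a standard one. By openness of versality, so does $\mathcal S$.

*Row (e).* It suffices to show that $Z$ is normal, since (B.1) and Lemma B.2 then apply. The surface is smooth along the smooth Cartier divisor $C$. The divisor $M=-2K-C$ is nef, with $M^2=M\cdot C=-M\cdot K=1$. The curves with $M\cdot\gamma=0$ are the flopping curves. They have $C\cdot\gamma=2$, so they are not contained in the singular locus.

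Suppose $Z$ is not normal. On the minimal resolution $\tilde Z$ of its normalization, the conductor then has positive $M$-degree, so $(K_{\tilde Z}+M)\cdot M<0$. Thus $M$ has sectional genus zero and degree one, and it defines a birational morphism to $\mathbb P^2$. Pulling back a general line through the image of a flopping curve $\gamma$ gives $C\cdot\gamma\le C\cdot M=1$. This is a contradiction.

### B.3 Two dominant divisors

Let $V$ be the ample model at $a=1$. The divisor $D=S_1+S_2$ is Cartier and anti-ample on $V$, so it gives a presentation. It is a reduced del Pezzo surface with two components.

By [8, Theorems 1.1 and 1.5], $D=D_1\cup D_2$, where each $D_i$ is a plane, a Veronese surface, a scroll or a cone. The two are glued along a common conic, which may be singular.

The degree $(K+C)^2$ of $D_1$ is $4$, $1$, $2$ or $4-e$, according as the second end is $\mathsf P_1$, $\mathsf P_2$, $\mathsf Q$ or $\mathsf R_e$. It is a Veronese surface exactly for $\mathsf P_1$. So $D_1$ determines the second end, and likewise $D_2$ determines the first.

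*Step 1: smoothing the conic.* Suppose the conic $xw=0$ is singular, with $w=x$ for a double line. By Reid's list, each $D_i$ is then a plane, a cone, or a scroll with a directrix line.

In the last two cases, $D_i$ is the rank one locus of a $2\times n$ matrix of linear forms. In the standard matrices, all but two columns vanish on the plane of the conic. On that plane the remaining block is

$$\begin{pmatrix}x&u_i\\0&w\end{pmatrix}.$$

After row and column operations we may take $u_i\in\{0,y,z\}$. Here $x,y,z$ are coordinates on the plane for a double line. For a line pair, $y=z$ and the coordinates are $x,w,z$.

Replace the off-diagonal entries by $(sy,sz)$, $(y,s^2z)$ or $(z,s^2y)$, according to the value of $u_i$. Determinantal surfaces of the expected codimension deform flatly, so both components deform. Both now contain the conic $xw=s^2yz$, which is smooth for $s\ne0$. A plane component contains this conic as well.

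Gluing along the conic gives a flat deformation of $D$ with two components. By Propositions 4 and 5 it extends to a family of presentations. These have rank 2, since no further crepant divisor is centered on $D$. The degrees of the components are constant and neither is a Veronese surface, so the Coulomb data are constant.

*Step 2: separating the points.* Now let the conic be smooth. Along it, $V$ has the local form $xy=th$, where $D=\{t=0\}$ and $h$ is not identically zero on the conic.

The first-chamber model is the blowup of $D_1=\{y=t=0\}$. Hence $Z$ is the blowup of $D_1$ in the ideal $(x,h)$, which defines a divisor of degree $N$ on the conic. In particular $Z$ is normal, so $(*)$ holds by Lemma B.2 and (B.1).

Move this divisor to $N$ distinct points, and smooth $D_1$ if it is a quadric cone. This deforms $(Z,C)$ to a standard pair with the same two ends. Lemma B.1 and Proposition 5 then deform $Y$ to a standard geometry, as required. ∎

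## References

1. K. Intriligator, D. R. Morrison and N. Seiberg, *Five-dimensional supersymmetric gauge theories and degenerations of Calabi–Yau spaces*, hep-th/9702198.
2. D. Xie and S.-T. Yau, *Three dimensional canonical singularity and five dimensional $\mathcal N=1$ SCFT*, arXiv:1704.00799.
3. P. Jefferson, S. Katz, H.-C. Kim and C. Vafa, *On geometric classification of 5d SCFTs*, arXiv:1801.04036.
4. L. Bhardwaj, *On the classification of 5d SCFTs*, arXiv:1909.09635.
5. S. Nam, *Local Calabi–Yau 3-folds for some rank 2 shrinkable surfaces*, arXiv:2309.07029.
6. Y.-N. Wang, *From 5d Coulomb branch to isolated singularities: rank two and three SCFTs*, arXiv:2612.06085.
7. M. Gross, *Deforming Calabi–Yau threefolds*, Math. Ann. 308 (1997).
8. M. Reid, *Nonnormal del Pezzo surfaces*, Publ. RIMS 30 (1994) 695–727.
9. P. Hacking and Y. Prokhorov, *Smoothable del Pezzo surfaces with quotient singularities*, Compos. Math. 146 (2010).
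10. J. Wahl, *A cohomological characterization of $\mathbb P^n$*, Invent. Math. 72 (1983).
11. N. Nakayama, *Classification of log del Pezzo surfaces of index two*, J. Math. Sci. Univ. Tokyo 14 (2007).
12. A. Corti and L. Heuberger, *Del Pezzo surfaces with $\frac13(1,1)$ points*, Manuscripta Math. 153 (2017).
13. S. Lyu and T. Murayama, *The relative minimal model program for excellent algebraic spaces and analytic spaces in equal characteristic zero*, arXiv:2209.08732.
14. J. Kollár and S. Mori, *Birational geometry of algebraic varieties*, Cambridge University Press (1998).
15. Y. Kawamata, *Crepant blowing-up of 3-dimensional canonical singularities and its application to degenerations of surfaces*, Ann. of Math. 127 (1988).
16. C. Birkar, P. Cascini, C. Hacon and J. McKernan, *Existence of minimal models for varieties of log general type*, J. Amer. Math. Soc. 23 (2010).
17. D. Greb, S. Kebekus and T. Peternell, *Reflexive differential forms on singular spaces – geometry and cohomology*, arXiv:1202.3243.
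18. F. Hidaka and K. Watanabe, *Normal Gorenstein surfaces with ample anti-canonical divisor*, Tokyo J. Math. 4 (1981).
19. M. Artin, *Algebraic approximation of structures over complete local rings*, Publ. Math. IHÉS 36 (1969).
20. S. Mori, *Flip theorem and the existence of minimal models for 3-folds*, J. Amer. Math. Soc. 1 (1988).
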